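# A short proof of Wehrung's functorial retraction theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wehrung proved a general existence theorem for functorial retractions. He deduced that every distributive semilattice is a retract of a directed union of finite Boolean semilattices. We prove the general theorem, under its original hypotheses, by iterating one gluing step. For semilattices we replace the whole construction by a formula: a finite distributive semilattice $D$ is functorially a retract of the power set of a subset of $D\times D$. We also answer Wehrung's question about retractions of polynomial size, in the negative.

## 1. The theorems and what is new

Let $\mathcal A,\mathcal B$ be full subcategories of a category $\mathcal C$. Let $\mathcal M$ be an *ideal of monics*: a subcategory of monomorphisms that contains all identities and satisfies
$$gf\in\mathcal M\ \Longrightarrow\ f\in\mathcal M .$$
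In particular, $\mathcal M$ contains all isomorphisms. A *shelter* consists of:

- a functor $\mathbf B:\mathcal C^{\rm iso}\to\mathcal B^{\rm iso}$ between the subcategories of isomorphisms;
- morphisms $\eta_S:S\to\mathbf BS$ in $\mathcal M$, natural with respect to isomorphisms;
- for each $g:S\to T$ with $T$ in $\mathcal A$ or $\mathcal B$, a morphism $g^\sharp:\mathbf BS\to T$ with $g^\sharp\eta_S=g$.

These data must satisfy
$$(gf)^\sharp=g^\sharp\circ\mathbf Bf,\qquad (hg)^\sharp=hg^\sharp \tag{S}$$
for isomorphisms $f$ of $\mathcal C$ and isomorphisms $h$ of $\mathcal A$ or of $\mathcal B$.

A *functorial retraction* is a functor $\Phi:\mathcal A\cap\mathcal M\to\mathcal B\cap\mathcal M$ together with morphisms $\varepsilon_A:A\to\Phi A$ and $\mu_A:\Phi A\to A$ of $\mathcal C$, natural in $A$, such that $\mu_A\varepsilon_A=1_A$.

**Theorem 1** (Wehrung [W, Theorem 5.3]). *A functorial retraction exists under the following hypotheses.*

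- (i) *Every diagram indexed by a finite poset, with each vertex in $\mathcal A$ or $\mathcal B$, has a colimit in $\mathcal C$.*
- (ii) *Every object of $\mathcal A$ has finitely many subobjects in $\mathcal A\cap\mathcal M$.*
- (iii) *There is a shelter.*
- (iv) *For every $f:U\to A$ in $\mathcal A\cap\mathcal M$ and every split monomorphism $s:U\to B$ with $B\in\mathcal B$, there are $e:A\to S$ and $\psi:B\to S$ in $\mathcal M$ with $\psi s=ef$.*

Below, semilattices and their homomorphisms are in the signature $(\vee,0)$. A semilattice is *distributive* if its ideal lattice is distributive. It is *ultraboolean* if it is a directed union of finite Boolean subsemilattices.

**Theorem 2** ([W, Theorem 9.5]). *There is a functorial retraction of finite distributive semilattices with embeddings to finite Boolean semilattices with embeddings, in which every $\varepsilon_D$ preserves the unit.*

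**Corollary 3** ([W, Corollary 9.7]). *Every distributive semilattice $D$ is a retract of an ultraboolean semilattice, which can be taken to have a unit if $D$ has one.*

### The previous proof

The only earlier proof I know is the original one; the sequel [W2] uses the result without reproving it. The proof of Theorem 1 occupies Sections 5–8 of [W] and has twelve lemmas. It has three parts.

- A first induction builds $\Phi$ on larger and larger subcategories, using colimits over doubled subobject posets. Isomorphisms and other morphisms are treated separately, so composition and naturality are checked by cases.
- A second induction proves an extension theorem for "factors of $\mathcal B$-liftings" over ideals of subobjects.
- This theorem is applied to an auxiliary functor, built for each $f$, to show that $\Phi f\in\mathcal M$.

Theorem 2 is then deduced from Theorem 1. The resulting bound on $|\Phi D|$ is a tower of exponentials of height about $2|D|$. The introduction of [W] states that a direct proof of Theorem 2 is not easier.

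### What is new

1. **A proof of Theorem 1 by one induction (§2).** We start with the inclusion functor and modify it repeatedly, so that every stage is a functor on the whole category. One formula defines each stage on all morphisms. One invariant, trivial at the start, gives preservation of $\mathcal M$. The case analysis for functoriality, the second induction and the auxiliary functors all disappear.
2. **A closed formula proving Theorem 2 (§3).** This proof is independent of Theorem 1 and uses no recursion, colimits, shelters or amalgamation. It gives $|\Phi D|\le 2^{|D|^2}$.
3. **A lower bound (§4).** Every functorial retraction as in Theorem 2 needs at least $|D|-1$ atoms when $D$ is Boolean. This answers [W, Problem 1] negatively and corrects a side remark in [W]. It is not needed for the proofs of the theorems.

The use of colimits followed by a shelter, and the final appeal to (iv), come from [W]. Our invariant is a much weaker substitute for [W, Lemma 7.3]. Attaching cells degree by degree is a standard device for Reedy categories [RV, §6]; see [BM] for Reedy categories with automorphisms. No result of these papers is used in our proofs.

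## 2. Proof of Theorem 1

Put $\mathcal I=\mathcal A\cap\mathcal M$. Say that a morphism $b$ *extends along* $f$ if $b=cf$ for some $c$.

### Step 1. The invariant

Consider a functor $F:\mathcal I\to\mathcal C$ with natural morphisms $\varepsilon_A:A\to FA$ and $\mu_A:FA\to A$ satisfying $\mu_A\varepsilon_A=1_A$. Call $(F,\varepsilon,\mu)$ *good* if the following holds.

> For all $f:U\to A$ in $\mathcal I$ and all $b:FU\to T$ with $T\in\mathcal B$: if $b\varepsilon_U$ extends along $f$, then $b$ extends along $Ff$.

The inclusion functor, with $\varepsilon=\mu=1$, is trivially good.

*It suffices to find a good triple with every $FA$ in $\mathcal B$.* Indeed, given $f:U\to A$ in $\mathcal I$, hypothesis (iv) provides $\psi:FU\to S$ in $\mathcal M$ such that $\psi\varepsilon_U$ extends along $f$. Goodness, applied to $b=\eta_S\psi$, gives $\eta_S\psi=c\circ Ff$ for some $c$. The left side is in $\mathcal M$, so $Ff\in\mathcal M$.

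### Step 2. Gluing

Let the *rank* of $A$ be its number of subobjects in $\mathcal I$. Composition with a morphism $f:U\to A$ of $\mathcal I$ is injective on subobjects, and it misses $1_A$ unless $f$ is invertible. Thus isomorphisms preserve rank, and all other morphisms of $\mathcal I$ raise it.

Fix a good triple $(F,\varepsilon,\mu)$ and an integer $n\ge1$. Let $N(A)$ consist of all $u:X\to A$ in $\mathcal I$ with $X$ of rank $n$. By (ii), finitely many members $u_i:X_i\to A$ represent the distinct subobjects in $N(A)$. Let $F'A$ be the colimit obtained by gluing all the $\mathbf BFX_i$ to one copy of $FA$, along the spans
$$FA\xleftarrow{\ Fu_i\ }FX_i\xrightarrow{\ \eta\ }\mathbf BFX_i .$$
It exists if $\mathcal C$ has pushouts. Step 4 checks that (i) is enough for the functors we use.

Each $u\in N(A)$ is uniquely of the form $u_ig$ with $g$ invertible, and $\eta$ is natural for isomorphisms. So the universal property can be stated without representatives. *A morphism $F'A\to T$ is a family $(c,(c_u)_{u\in N(A)})$, with $c:FA\to T$ and $c_u:\mathbf BFX\to T$ for $u:X\to A$, such that*
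$$c_u\,\eta_{FX}=c\circ Fu,\qquad c_{ug}=c_u\circ\mathbf BFg\quad(g\text{ invertible}). \tag{1}$$
Write $(j_A,(k_u))$ for the family that corresponds to the identity of $F'A$.

**The functor.** For $f:U\to A$ in $\mathcal I$, define $F'f=(j_A\circ Ff,(k_{fv})_{v\in N(U)})$. This family satisfies (1), and
$$(c,(c_u))\circ F'f=(c\circ Ff,\ (c_{fv})). \tag{2}$$
Formula (2) shows that $F'$ is a functor and that $j:F\to F'$ is natural. Put $\varepsilon'=j\varepsilon$.

**The retraction.** Put $\mu'_A=(\mu_A,(u\mu_X^\sharp)_{u:X\to A})$. The first equation of (1) reads $u\mu_X=\mu_A\circ Fu$, which is naturality of $\mu$. The second follows from (S), since for invertible $g:Y\to X$ we have
$$g\mu_Y^\sharp=(g\mu_Y)^\sharp=(\mu_X\circ Fg)^\sharp=\mu_X^\sharp\circ\mathbf BFg .$$
By (2), $\mu'_A\circ F'f=f\mu'_U$. Also $\mu'_A\varepsilon'_A=\mu_A\varepsilon_A=1_A$.

**Goodness.** Let $b'=(b,(b_v)):F'U\to T$ with $T\in\mathcal B$, and suppose that $b'\varepsilon'_U=b\varepsilon_U$ extends along $f:U\to A$. Since $F$ is good, $b=c\circ Ff$ for some $c$. For $u\in N(A)$ put
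$$c_u=\begin{cases}b_v&\text{if }u=fv\text{ with }v\in N(U),\\ (c\circ Fu)^\sharp&\text{otherwise.}\end{cases}$$
Here $v$ is unique because $f$ is monic. For invertible $g$, the morphisms $u$ and $ug$ fall under the same case. Equations (1) hold in the first case because they hold for $b'$, and in the second by the shelter axioms. By (2), $(c,(c_u))\circ F'f=b'$. Hence $(F',\varepsilon',\mu')$ is good.

### Step 3. Iteration

If $A$ has rank less than $n$, nothing is glued to $FA$. We take $F'A=FA$, so the triple is unchanged on the full subcategory of these objects. If $A$ has rank $n$, its only subobject of rank $n$ is $1_A$. We take $F'A=\mathbf BFA$, which lies in $\mathcal B$.

Let $F_0$ be the inclusion functor, and obtain $F_n$ from $F_{n-1}$ by gluing at rank $n$. On the full subcategory of objects of rank at most $n$, the triples $F_n,F_{n+1},\dots$ coincide and take values in $\mathcal B$. Their eventual values therefore form a good triple with values in $\mathcal B$, as Step 1 requires.

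### Step 4. Hypothesis (i) supplies the colimits

A *presentation* of an object is a colimit cocone to it over a diagram as in (i). Call the arrows of this cocone *legs*. The following property is carried along with the construction.

> Each $FA$ has a presentation, such that for every $f:U\to A$ in $\mathcal I$ and every leg $\ell$ of $FU$, the morphism $Ff\circ\ell$ factors through a leg of $FA$.

For $F_0$, use diagrams with one vertex. Suppose that $F$ has the property. To the diagram presenting $FA$, add one vertex $\mathbf BFX_i$ for each $i$. For each leg $\ell:V\to FX_i$, write $Fu_i\circ\ell=\ell'p$ with $\ell':V'\to FA$ a leg. Add a new copy of $V$ with arrows
$$V'\xleftarrow{\ p\ }V\xrightarrow{\ \eta\ell\ }\mathbf BFX_i ,$$
together with the composites of $p$ with the old arrows out of $V'$.

No arrow enters a new copy of $V$, so this is again a diagram as in (i). The legs of $FX_i$ are jointly epic, so its cocones are exactly the tuples $(c,(c_{u_i}))$ with $c_{u_i}\eta=c\circ Fu_i$. Thus $F'A$ exists and is presented by this diagram.

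Every leg of $F'U$ factors through some $j_U\ell$, with $\ell$ a leg of $FU$, or through some $k_v$. Composition with $F'f$ turns these into $j_A\circ Ff\circ\ell$ and $k_{fv}=k_{u_i}\circ\mathbf BFg$, where $fv=u_ig$. Both factor through legs of $F'A$. So $F'$ has the property, and Theorem 1 is proved. ∎

## 3. A formula for semilattices

Let $D$ be a finite distributive semilattice, that is, a finite distributive lattice. Put
$$\Omega_D=\{(p,m)\in D\times D: p\nleq m\}.$$
Following Whitman [Wh], say that $(p,m)\in\Omega_D$ *splits* $D$ if, for all $x\in D$,
$$p\le x\iff x\nleq m .$$
In that case $p$ is join-prime, and $m$ is the largest element not above $p$. By distributivity, every join-irreducible $q$ is join-prime. It therefore belongs to the splitting pair $(q,q^\dagger)$, where $q^\dagger=\bigvee\{x:q\nleq x\}$.

**Proof of Theorem 2.** Let $\Phi D$ be the power set of $\Omega_D$. For $a\in D$, for $S\subseteq\Omega_D$, and for an embedding $f:D\to E$ acting coordinatewise on pairs, put
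$$
\begin{aligned}
\varepsilon_D(a)&=\{(p,m)\in\Omega_D: a\nleq m\},\\
\mu_D(S)&=\bigvee\{p:(p,m)\in S\text{ and }(p,m)\text{ splits }D\},\\
\Phi f(S)&=f[S]\ \cup\ \bigl(\varepsilon_E(f\mu_D(S))\setminus f[\Omega_D]\bigr).
\end{aligned}
$$
All three maps preserve $\vee$ and $0$, and $\varepsilon_D(1)=\Omega_D$. Every element is the join of the join-irreducibles below it, so $\mu_D\varepsilon_D=1_D$. Clearly $\Phi$ preserves identities.

The formulas are invariant under relabelling, so in the remaining checks we may take embeddings to be inclusions. Let $D\subseteq E$, and put $a=\mu_D(S)$. The image of $S$ in $\Phi E$ is
$$S'=S\cup(\varepsilon_E(a)\setminus\Omega_D).$$
Note that
$$\varepsilon_E(x)\cap\Omega_D=\varepsilon_D(x)\qquad(x\in D).\tag{3}$$

*Injectivity.* We recover $S$ as $S'\cap\Omega_D$.

*Naturality of $\varepsilon$.* If $S=\varepsilon_D(x)$, then $a=x$, and (3) gives $S'=\varepsilon_E(x)$.

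*Naturality of $\mu$.* Let $(q,m)\in S'$ split $E$. Either this pair lies in $S$, in which case it also splits $D$, or $a\nleq m$. In both cases $q\le a$. Hence $\mu_E(S')\le a$.

Conversely, let $(p,m)\in S$ split $D$. In $E$, the element $p$ is the join of the maximal join-irreducibles below it. Let $q$ be one of them, and compute $q^\dagger$ in $E$. It suffices to show that $(q,q^\dagger)\in S'$. The other maximal join-irreducibles below $p$ are not above $q$, so
$$p\le q\vee q^\dagger,\qquad p\nleq q^\dagger .$$
If $(q,q^\dagger)\notin\Omega_D$, the pair lies in $\varepsilon_E(p)\setminus\Omega_D\subseteq S'$. If $(q,q^\dagger)\in\Omega_D$, then $p=q$ because $p$ is join-prime in $D$. Then $q^\dagger$ is the largest element of $D$ not above $p$, so $(q,q^\dagger)=(p,m)\in S$. Thus $\mu_E(S')=a$.

*Composition.* Let $D\subseteq E\subseteq G$. Since $\mu_E(S')=a$, the image of $S'$ in $\Phi G$ is
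$$S\cup(\varepsilon_E(a)\setminus\Omega_D)\cup(\varepsilon_G(a)\setminus\Omega_E).$$
By (3), this equals $S\cup(\varepsilon_G(a)\setminus\Omega_D)$, which is the image of $S$. ∎

**Proof of Corollary 3.** As in [W], we use Pudlák's lemma [P, Fact 4, p. 100]: every distributive semilattice $D$ is the directed union of its finite distributive subsemilattices $D_i$.

The $\Phi D_i$ form a directed system of finite Boolean semilattices and embeddings, so their colimit $B$ is ultraboolean. By naturality, the maps $\varepsilon_{D_i}$ and $\mu_{D_i}$ induce $\varepsilon:D\to B$ and $\mu:B\to D$ with $\mu\varepsilon=1_D$. If $D$ has a unit, the $D_i$ containing it are cofinal. The element $\varepsilon(1)$ is the unit of each corresponding $\Phi D_i$, hence of $B$. ∎

## 4. A lower bound

Our $\Phi D$ has at most $|D|^2$ atoms. Problem 1 of [W] asks whether the number of atoms can be bounded by a polynomial in the number of join-irreducibles of $D$. It cannot. The proof iterates an argument with atoms from [W, Proposition 10.2 and Example 10.3].

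Write $\mathbf 2^n$ for the power set of $\{1,\dots,n\}$. It has $n$ join-irreducibles.

**Proposition 4.** *Let $(\Phi,\varepsilon,\mu)$ be any functorial retraction between the categories of Theorem 2. For every nonempty $T\subseteq\{1,\dots,n\}$, there is an atom $z$ of $\Phi(\mathbf 2^n)$ such that $z\le\varepsilon(\{i\})$ exactly when $i\in T$. In particular, $\Phi(\mathbf 2^n)$ has at least $2^n-1$ atoms.*

**Proof.** By functoriality under permutations, the claim depends only on $n$ and $k=|T|$. It holds for $k=1$, because $\varepsilon(\{1\})\nleq\varepsilon(\{2,\dots,n\})$. We pass from $(k,n)$ to $(k+1,n+1)$.

In the power set $A$ of $\{0,\dots,n+1\}$, put
$$p_1=\{0,1\},\qquad p_i=\{i\}\quad(2\le i\le n),\qquad r_j=\{j,n+1\}\quad(j=0,1).$$
The $p_i$ are the atoms of a subsemilattice $Y\cong\mathbf 2^n$. Together with $r_j$, they are the atoms of a subsemilattice $X_j\cong\mathbf 2^{n+1}$. The semilattice $D=Y\cup\{1_A\}$ is distributive and lies in both $X_0$ and $X_1$. Identify $A$, $\Phi Y$, $\Phi D$ and $\Phi X_j$ with their images in $\Phi A$.

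Put $m=p_{k+1}\vee\dots\vee p_n$. By induction, some atom of $\Phi Y$ lies below $p_1,\dots,p_k$ but not below $m$. It is a join of atoms of $\Phi D$, so some atom $x$ of $\Phi D$ has the same property. Let $x'$ be the complement of $x$ in $\Phi D$. Then $m\le x'$ and $1_A\le x\vee x'$.

Choose an atom $y$ of $\Phi A$ with $y\le x$ and $y\nleq x'$. Since $y\le p_1\le r_0\vee r_1$, we have $y\le r_j$ for some $j$. Hence $y\le z\le r_j$ for some atom $z$ of $\Phi X_j$. Now $z\le x\vee x'$ and $z\nleq x'$, so $z\le x$ and $z\nleq m$. Thus the atoms of $X_j$ above $z$ are exactly $p_1,\dots,p_k,r_j$. ∎

**Remark.** The text following Theorem 9.5 in the arXiv version of [W] asserts that one can also arrange $\mu_D^{-1}\{0\}=\{0\}$ for all $D$. This is not part of the statement of that theorem, and it cannot be achieved. Proposition 4 with $n=2$ and $T=\{1,2\}$ gives an atom $z$ with $\mu(z)\subseteq\{1\}\cap\{2\}=\varnothing$.
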